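# The exact multilinear universal property of Freyd categories and free abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bies and Posur proved that every multilinear functor extends uniquely to a right exact functor on Freyd categories. We determine when "right exact" can be strengthened to "exact", in any prescribed set of variables. In particular, a multilinear functor has an extension to the free abelian categories that is exact in every variable if and only if its cubes satisfy a distributivity condition. We deduce criteria for exactness of tensor products and an explicit presentation of the universal abelian category with exact tensor product. We also classify the finite-dimensional functors satisfying the condition. This gives a local criterion for a persistence module with any number of parameters to be a direct sum of box modules.

## 1. Introduction

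Throughout, $\mathcal A,\mathcal A_1,\dots,\mathcal A_n$ are small additive categories and $\mathcal E$ is an abelian category. *Multilinear* means additive in each variable, and *multi-exact* means exact in each variable. We write $\operatorname{Fr}(\mathcal A)$ for the Freyd category, that is, the category of finitely presented contravariant functors on $\mathcal A$. The free abelian category on $\mathcal A$ is the iterated Freyd category
$$\operatorname{Ab}(\mathcal A)=\operatorname{Fr}\big(\operatorname{Fr}(\mathcal A^{op})^{op}\big).$$

### Known results

Our starting point is the following theorem, from which Bies and Posur derive their right exact monoidal structures on Freyd categories.

**Theorem** ([BP, Theorem 2.3.1]). *Let $\mathcal B$ be an additive category with cokernels. Restriction is an equivalence from the multilinear functors $\prod_i\operatorname{Fr}(\mathcal A_i)\to\mathcal B$ that preserve cokernels in each variable to the multilinear functors $\prod_i\mathcal A_i\to\mathcal B$.*

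We denote the extension of $F$ by $\widehat F$. Concerning exactness, the best results I know are these.

* Freyd [F] showed that, in one variable, restriction is an equivalence from exact functors $\operatorname{Ab}(\mathcal A)\to\mathcal E$ to additive functors $\mathcal A\to\mathcal E$.
* Barbieri-Viale, Huber and Prest [BHP, Proposition 1.4] extend every multilinear functor to $\prod_i\operatorname{Ab}(\mathcal A_i)$. Their extension is right exact in each variable. It is exact in one variable when the other arguments are kernels of morphisms of the $\mathcal A_i$. They show that it need not be multi-exact [BHP, Example 1.12].
* For symmetric monoidal $\mathcal A$, Barbieri-Viale and Kahn [BK, Propositions 3.2 and 4.4] construct a universal abelian category $T(\mathcal A)$ with exact tensor product. It is the quotient of $\operatorname{Ab}(\mathcal A)$ by the Serre tensor ideal generated by the objects $\ker(1_X\otimes u)$. Here $X$ runs over all objects and $u$ over all monomorphisms of $\operatorname{Ab}(\mathcal A)$.

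These results do not identify the multilinear functors that have exact extensions. We do so here.

### New results

An *$n$-cube* is a functor $Q:\{0<1\}^n\to\mathcal E$. For a vertex $v$ and a direction $i$, define $U_i(v)\subseteq Q_v$ by
$$U_i(v)=\begin{cases}\text{the kernel of the edge leaving $v$ in direction $i$},&v_i=0,\\ \text{the image of the edge entering $v$ in direction $i$},&v_i=1.\end{cases}$$

**Definition.** A cube is *distributive* if the following two conditions hold.

* **(D1)** Every two-dimensional face, with edges $f:A\to B$, $g:A\to C$, $f':C\to D$, $g':B\to D$ and diagonal $d=g'f=f'g$, satisfies
$$\ker d=\ker f+\ker g,\qquad \operatorname{im}d=\operatorname{im}f'\cap\operatorname{im}g'.$$
* **(D2)** At every vertex $v$, the subobjects $U_1(v),\dots,U_n(v)$ generate a distributive lattice.

The *cubes of* a multilinear functor $F$ are the cubes $F(f_1,\dots,f_n)$, where $f_i$ is a morphism of $\mathcal A_i$. We call $F$ *distributive* if all its cubes are.

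Condition (D1) is the weak exactness of Botnan, Lebovici and Oudot [BLO]. Condition (D2) is automatic for $n\le2$.

Taking kernels or cokernels of all edges in direction $i$ gives $(n-1)$-cubes $\ker_iQ$ and $\operatorname{coker}_iQ$. For a set $J$ of directions, $\ker_J$ and $\operatorname{coker}_J$ denote the iterated operations.

**Theorem A.** *Let $J\subseteq\{1,\dots,n\}$, with complement $J^c$. Consider the multilinear functors*
$$\prod_{j\in J}\operatorname{Ab}(\mathcal A_j)\times\prod_{i\in J^c}\operatorname{Fr}(\mathcal A_i)\longrightarrow\mathcal E$$
*that are exact in the variables in $J$ and right exact in the others. Restriction to $\prod_i\mathcal A_i$ is fully faithful on these functors. A multilinear $F$ lies in its essential image if and only if, for every cube $Q$ of $F$:*

1. *the cube $\operatorname{coker}_{J^c}Q$ is distributive;*
2. *the canonical map $\operatorname{coker}_{J^c}\ker_JQ\to\ker_J\operatorname{coker}_{J^c}Q$ is invertible.*

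*In particular, restriction is an equivalence*
$$\Big\{\text{multi-exact }\prod_i\operatorname{Ab}(\mathcal A_i)\to\mathcal E\Big\}\ \xrightarrow{\ \sim\ }\ \Big\{\text{distributive }\prod_i\mathcal A_i\to\mathcal E\Big\}.\tag{1}$$

For $J=\varnothing$ both conditions are vacuous, and we get the Bies–Posur theorem for abelian targets. For $n=1$, (1) is Freyd's theorem. Both are inputs to our proof. Example 7 shows that, for $n\ge3$, distributivity cannot be tested on $n-1$ variables at a time.

Call an additive functor *weakly left exact* if it sends $c\to a\to b$ to an exact sequence whenever $c\to a$ is a weak kernel of $a\to b$. Recall that $\operatorname{Fr}(\mathcal A)$ is abelian precisely when $\mathcal A$ has weak kernels [F].

**Theorem B.**

*(a) Suppose all $\mathcal A_i$ have weak kernels. Then $\widehat F:\prod_i\operatorname{Fr}(\mathcal A_i)\to\mathcal E$ is multi-exact if and only if $F$ is distributive and weakly left exact in each variable. For $n=2$, distributivity may be replaced by the single identity*
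$$\operatorname{im}F(f,g)=\operatorname{im}F(f,1)\cap\operatorname{im}F(1,g).$$

*(b) Let $\mathcal A$ be additive monoidal. For morphisms $f,g$ of $\mathcal A$, form in $\operatorname{Ab}(\mathcal A)$ the objects*
$$\delta^+(f,g)=\frac{\ker(f\otimes g)}{\ker(f\otimes1)+\ker(1\otimes g)},\qquad \delta^-(f,g)=\frac{\operatorname{im}(f\otimes1)\cap\operatorname{im}(1\otimes g)}{\operatorname{im}(f\otimes g)}.$$
*Let $\mathcal S$ be the Serre subcategory they generate. Then $\operatorname{Ab}(\mathcal A)/\mathcal S$ has an exact tensor product. The functor $\mathcal A\to\operatorname{Ab}(\mathcal A)/\mathcal S$ is universal among additive strong monoidal functors to abelian monoidal categories with exact tensor product. The same holds in the braided and symmetric settings.*

Applied to a protensor product $\mathcal A\times\mathcal A\to\operatorname{Fr}(\mathcal A)$, part (a) decides which of the Bies–Posur tensor products on an abelian Freyd category are exact. Part (b) presents $T(\mathcal A)$ by two relations for each pair of morphisms of $\mathcal A$ itself, with no closure under tensor products.

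For the last two results, let $k$ be a field and $\mathrm{vec}_k$ the category of finite-dimensional vector spaces. Put $(Y_1\boxtimes\dots\boxtimes Y_n)(a_1,\dots,a_n)=\bigotimes_iY_i(a_i)$.

**Theorem C.** *Let the $\mathcal A_i$ be $k$-linear. Assume that $k$ is algebraically closed, or that each $\mathcal A_i$ is the $k$-linear additive hull of a totally ordered set. A $k$-multilinear functor $F:\prod_i\mathcal A_i\to\mathrm{vec}_k$ is distributive if and only if it is a direct sum of functors $Y_1\boxtimes\dots\boxtimes Y_n$ with all $Y_i$ indecomposable.*

A *box module* over a product of totally ordered sets is an outer tensor product of interval modules.

**Corollary D.** *Let $k$ be any field, let $T_1,\dots,T_n$ be arbitrary totally ordered sets, and let $M:\prod_iT_i\to\mathrm{vec}_k$ be a functor. The following are equivalent.*

1. *$M$ is a direct sum of box modules.*
2. *For all $s_i\le t_i$, the restriction of $M$ to $\prod_i\{s_i,t_i\}$ is a direct sum of box modules.*
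3. *For all $s_i\le t_i$, the cube $M(s_1\to t_1,\dots,s_n\to t_n)$ is distributive.*

For $n=2$ this is the main theorem of [BLO]. In the arXiv version it is proved when every interval has a countable coinitial subset, and conjectured in general; [LLO] quotes it without that hypothesis. For $n\ge3$, Lebovici, Lerch and Oudot [LLO] prove a local criterion for the smaller class of block modules. To my knowledge, the criterion for all boxes is new for every $n\ge3$.

## 2. Free abelian categories

We recall two standard facts; see [F] and [BHP, §1]. Put $L(\mathcal A)=\operatorname{Fr}(\mathcal A^{op})^{op}$. This category has kernels, and each of its objects is the kernel of a morphism of $\mathcal A$. The Yoneda embedding
$$L(\mathcal A)\to\operatorname{Fr}(L(\mathcal A))=\operatorname{Ab}(\mathcal A)$$
preserves kernels and takes values in projective objects. Completing a presentation by its kernel gives the first fact.

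**(R)** Every $X\in\operatorname{Ab}(\mathcal A)$ has a projective resolution $0\to P_2\to P_1\to P_0\to X\to0$ with $P_m\in L(\mathcal A)$.

Freyd's universal property gives $\operatorname{Ab}(\mathcal A)^{op}\simeq\operatorname{Ab}(\mathcal A^{op})$, compatibly with the embeddings of $\mathcal A^{op}$. So (R) has a dual.

**(C)** Every $X\in\operatorname{Ab}(\mathcal A)$ fits into an exact sequence $0\to X\to I^0\to I^1\to I^2\to0$ in which each $I^m$ is the cokernel, in $\operatorname{Ab}(\mathcal A)$, of a morphism of $\mathcal A$.

## 3. Distributive cubes

Distributivity is self-dual: passing to $\mathcal E^{op}$ reverses subobject lattices and exchanges the roles of kernels and images. It is inherited by faces, direct summands and finite direct sums.

**Lemma 1.** *Condition (D1) holds if and only if, for every edge $e:Q_v\to Q_w$ in a direction $i$ and every $j\ne i$,*
$$e(U_j(v))=U_j(w)\cap U_i(w).\tag{2}$$
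*In that case the canonical map $\operatorname{coker}_i\ker_jQ\to\ker_j\operatorname{coker}_iQ$ is invertible.*

*Proof.* Use the notation of (D1). If $v_j=0$, equation (2) reads $f(\ker g)=\ker g'\cap\operatorname{im}f$. Both sides lie in $\operatorname{im}f$, and their preimages under $f$ are $\ker g+\ker f$ and $\ker d$. So this is the first identity of (D1). If $v_j=1$, equation (2) reads $f'(\operatorname{im}g)=\operatorname{im}g'\cap\operatorname{im}f'$, which is the second identity.

Each component of the canonical map has the form
$$\ker f'/g(\ker f)\longrightarrow f'^{-1}(\operatorname{im}g')/\operatorname{im}g.$$
It is monic because $\ker f'\cap\operatorname{im}g=g(\ker f)$. It is epic because $f'(\operatorname{im}g)=\operatorname{im}g'\cap\operatorname{im}f'$. ∎

**Lemma 2.** *If $Q$ is distributive, so are $\ker_lQ$ and $\operatorname{coker}_lQ$ for every direction $l$.*

*Proof.* By duality it suffices to treat $Q'=\ker_lQ$. Its vertices are the objects $U_l(v)$ with $v_l=0$. Its distinguished subobjects are
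$$U'_j(v)=U_j(v)\cap U_l(v).$$
This is clear when $v_j=0$, and follows from (2) when $v_j=1$. Hence $Q'$ satisfies (D2).

Let $e:Q_v\to Q_w$ be an edge in direction $i\neq l$ with $v_l=0$, and let $j\ne i,l$. Condition (D2) at $v$ gives
$$(U_j+U_i)\cap(U_l+U_i)=(U_j\cap U_l)+U_i.$$
Since $U_i(v)=\ker e$, this says that $e(U_j\cap U_l)=e(U_j)\cap e(U_l)$. By (2),
$$e(U'_j(v))=U_j(w)\cap U_l(w)\cap U_i(w)=U'_j(w)\cap U'_i(w).$$
So $Q'$ satisfies (D1), by Lemma 1. ∎

Let $K_i$ be the operation that replaces each edge $X\to Y$ in direction $i$ by the complex
$$\ker(X\to Y)\to X\to Y$$
in homological degrees $2,1,0$. Kernels commute with kernels, so $K(Q)=K_1\cdots K_nQ$ is an $n$-fold complex that does not depend on the order of the operations.

The next lemma resembles the link between distributivity and acyclicity in the theory of Koszul algebras [PP, Chapter 1].

**Lemma 3.** *If $Q$ is distributive, then $H_m(\operatorname{Tot}K(Q))=0$ for all $m>0$.*

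*Proof.* We use induction on $n$, the case $n=0$ being trivial. Every line of $K(Q)$ in direction $1$ is a resolution of its cokernel. So $\operatorname{Tot}K(Q)$ is quasi-isomorphic to $\operatorname{Tot}(\operatorname{coker}_1K_2\cdots K_nQ)$.

We claim that the canonical map
$$\operatorname{coker}_1K_2\cdots K_nQ\longrightarrow K_2\cdots K_n\operatorname{coker}_1Q$$
is invertible. Its components are components of the maps
$$\operatorname{coker}_1\ker_{j_1}\cdots\ker_{j_r}Q\longrightarrow\ker_{j_1}\cdots\ker_{j_r}\operatorname{coker}_1Q.$$
Factor such a map by moving $\operatorname{coker}_1$ past one kernel at a time. The $t$-th step is induced by the map of Lemma 1 for the cube $\ker_{j_{t+1}}\cdots\ker_{j_r}Q$. That cube is distributive by Lemma 2, so each step is invertible. This proves the claim.

Finally, $\operatorname{coker}_1Q$ is distributive by Lemma 2, and the induction hypothesis applies to it. ∎

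**Lemma 4.** *Every multi-exact functor $G$ from a product of abelian categories to $\mathcal E$ is distributive.*

*Proof.* Fix subobjects $Z_i\subseteq X_i$. For $S\subseteq\{1,\dots,n\}$, let
$$U_S=G(Z_S,X_{S^c})\subseteq G(X_1,\dots,X_n),$$
where the argument is $Z_i$ for $i\in S$ and $X_i$ otherwise. Put $W_S=\sum_{i\notin S}U_{\{i\}}$. We first show that
$$U_S\cap W_S=\sum_{i\notin S}U_{S\cup\{i\}}.\tag{3}$$
By right exactness, $W_S$ is the kernel of $G(X)\to G(X_S,(X/Z)_{S^c})$. Likewise the right side of (3) is the kernel of $U_S\to G(Z_S,(X/Z)_{S^c})$. The map from the second target to the first is monic, which proves (3).

For an upward closed family $\mathcal U$ of subsets, put $U_{\mathcal U}=\sum_{S\in\mathcal U}U_S$. This assignment takes unions to sums. We prove
$$U_{\mathcal U}\cap U_{\mathcal V}=U_{\mathcal U\cap\mathcal V}\tag{4}$$
by induction on $|\mathcal U|+|\mathcal V|$, the empty case being clear. Choose a minimal member $S$ of $\mathcal U\cup\mathcal V$, say $S\in\mathcal U$. The family $\mathcal U'=\mathcal U\setminus\{S\}$ is upward closed.

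* If $S\in\mathcal V$, the modular law gives $U_{\mathcal U}\cap U_{\mathcal V}=U_S+(U_{\mathcal U'}\cap U_{\mathcal V})$.
* If $S\notin\mathcal V$, every member of $\mathcal U'\cup\mathcal V$ contains an index outside $S$. So $U_{\mathcal U'}$ and $U_{\mathcal V}$ lie in $W_S$. The modular law and (3) give $U_{\mathcal U}\cap W_S=U_{\mathcal U'}$. Hence $U_{\mathcal U}\cap U_{\mathcal V}=U_{\mathcal U'}\cap U_{\mathcal V}$.

In both cases (4) follows by induction. Thus the $U_{\mathcal U}$ form a distributive lattice containing all $U_{\{i\}}$.

Now consider a cube $G(f_1,\dots,f_n)$. At each vertex, take $Z_i$ to be $\ker f_i$ or $\operatorname{im}f_i$ as appropriate. This gives (D2). The diagonal of a face in directions $i,j$ has image $U_{\{i,j\}}$, which equals $U_{\{i\}}\cap U_{\{j\}}$ by (4). This is the second identity of (D1), and the first is dual. ∎

## 4. Proof of Theorem A

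**Full faithfulness.** Restriction is fully faithful in each single variable, by the universal properties of $\operatorname{Fr}$ and $\operatorname{Ab}$. So a natural transformation extends uniquely one variable at a time. By uniqueness, each extension remains natural in the other variables.

We record a consequence for later use.

**(Z)** A multi-exact functor on $\prod_i\operatorname{Ab}(\mathcal A_i)$ that vanishes on $\prod_i\mathcal A_i$ is zero.

**The case $J=\{1,\dots,n\}$.** Distributivity is necessary by Lemma 4. Conversely, let $F$ be distributive. By the dual of the Bies–Posur theorem, $F$ extends to a multilinear functor
$$F^L:\prod_iL(\mathcal A_i)\to\mathcal E$$
that preserves kernels in each variable. For $X_i\in\operatorname{Ab}(\mathcal A_i)$, choose resolutions $P(X_i)$ as in (R), and define
$$G_m(X_1,\dots,X_n)=H_m\big(\operatorname{Tot}F^L(P(X_1),\dots,P(X_n))\big).$$

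Maps lift to projective resolutions uniquely up to homotopy. A homotopy in one variable induces a homotopy of total complexes. So the $G_m$ are multilinear functors that do not depend on the chosen resolutions. The horseshoe lemma gives degreewise split exact sequences of resolutions, and hence long exact sequences for the $G_m$ in each variable.

The functor $G_0$ restricts to $F$; it is the extension of [BHP]. It will be multi-exact once we show that $G_m=0$ for $m>0$.

First let $X_i=\operatorname{coker}f_i$ for morphisms $f_i:a_i\to b_i$ of $\mathcal A_i$. We may take $P(X_i)=(\ker f_i\to a_i\to b_i)$. Since $F^L$ preserves kernels,
$$F^L(P(X_1),\dots,P(X_n))\cong K(F(f_1,\dots,f_n)).$$
By Lemma 3, $G_m(X_1,\dots,X_n)=0$ for all $m>0$.

Next fix all arguments but one. Consider the class of objects $X$ with $G_m(\dots,X,\dots)=0$ for all $m>0$. This class is closed under kernels of epimorphisms, because an exact sequence $0\to X\to Y\to Z\to0$ yields exact sequences
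$$G_{m+1}(\dots,Z,\dots)\to G_m(\dots,X,\dots)\to G_m(\dots,Y,\dots).$$
Split the sequence in (C) into two short exact sequences. It follows that if the class contains all cokernels of morphisms of the relevant $\mathcal A_i$, then it contains every object. Applying this to the variables $1,\dots,n$ in turn gives $G_m=0$ for $m>0$. This proves (1).

**General $J$.** Suppose an extension $G$ exists, and let $Q=F(f_1,\dots,f_n)$. Put $Y=(\operatorname{coker}f_i)_{i\in J^c}$. Then $\operatorname{coker}_{J^c}Q$ is a cube of the multi-exact functor $G(-;Y)$, so it is distributive. The map in condition 2 identifies with the identity of $G((\ker f_j)_{j\in J};Y)$.

Conversely, assume conditions 1 and 2. Extend $F$ right exactly in the variables in $J^c$, obtaining a functor $F'$. For fixed $Y\in\prod_{i\in J^c}\operatorname{Fr}(\mathcal A_i)$, the functor $F'(-;Y)$ is distributive by condition 1. By (1) it has a multi-exact extension $G(-;Y)$. By full faithfulness, this extension is functorial and multilinear in $Y$. It remains to prove that $G$ is right exact in $Y$.

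Let $G'(X;-)$ be the right exact extension of the restriction of $G(X;-)$ to $\prod_{i\in J^c}\mathcal A_i$. Presentations of the $Y_i$ give a natural map $G'(X;Y)\to G(X;Y)$. Both sides are right exact in each $X_j$, the left side because it is a cokernel of a map between exact functors.

For $X_j=\ker f_j$ and $Y_i=\operatorname{coker}f_i$, this map is the one in condition 2, so it is invertible. By (R), it is then invertible for all $X$. Thus $G\cong G'$ is right exact in each $Y_i$. ∎

## 5. Proof of Theorem B

**(a)** A weak kernel sequence in $\mathcal A_j$ is exact in $\operatorname{Fr}(\mathcal A_j)$. Together with Lemma 4, this shows that the conditions are necessary.

Conversely, assume them, and let $G$ be the multi-exact extension given by (1). Let $\iota_i:\operatorname{Fr}(\mathcal A_i)\to\operatorname{Ab}(\mathcal A_i)$ be the right exact extension of the embedding. The Bies–Posur theorem gives $\widehat F\cong G(\iota_1-,\dots,\iota_n-)$.

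Let $H\in\operatorname{Ab}(\mathcal A_j)$ be the homology of a weak kernel sequence. By hypothesis, $G(\dots,H,\dots)$ vanishes when the other arguments lie in the $\mathcal A_i$. By (Z), it vanishes identically.

Therefore each right exact functor $\Phi=\widehat F(X_1,\dots,-,\dots,X_n)$ is weakly left exact on $\mathcal A_j$. Every object of $\operatorname{Fr}(\mathcal A_j)$ has a projective resolution obtained from a presentation by iterated weak kernels. So the first left derived functor of $\Phi$ vanishes, and $\Phi$ is exact.

For $n=2$, assume weak left exactness and the image identity. If $w$ is a weak kernel of $g$, then
$$F(f,1)\big(\ker F(1,g)\big)=\operatorname{im}F(f,w)=\operatorname{im}F(f,1)\cap\ker F(1,g).$$
By the proof of Lemma 1, this is the kernel identity of (D1). So $F$ is distributive.

**(b)** Put $\mathcal T=\operatorname{Ab}(\mathcal A)/\mathcal S$, with quotient functor $q$. The bilinear functor $(a,b)\mapsto q(a\otimes b)$ satisfies (D1) by the definition of $\mathcal S$. By Theorem A it has a biexact extension
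$$G:\operatorname{Ab}(\mathcal A)\times\operatorname{Ab}(\mathcal A)\to\mathcal T.$$

For $c\in\mathcal A$, exactness and the associator of $\mathcal A$ give
$$G(\delta^\pm(f,g),c)\cong q\,\delta^\pm(f,g\otimes1_c)=0.$$
By (Z), $G(\delta^\pm(f,g),-)=0$. By exactness in the first variable, $G(X,-)=0$ for all $X\in\mathcal S$. Symmetrically, $G(-,X)=0$.

So $G$ inverts, in each variable, the morphisms whose kernel and cokernel lie in $\mathcal S$. It therefore descends to a functor $\otimes:\mathcal T\times\mathcal T\to\mathcal T$. This functor is biexact, since short exact sequences in a Serre quotient lift up to isomorphism.

Precomposition with a localization is fully faithful. Together with Theorem A, this shows that restriction along $\mathcal A^m\to\mathcal T^m$ is fully faithful on multi-exact functors. All iterated tensor products on $\mathcal T$ are multi-exact. Hence the associator, the unitors and any braiding of $\mathcal A$ extend uniquely to $\mathcal T$. Their axioms hold because they hold on $\mathcal A$.

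Finally, let $M:\mathcal A\to\mathcal E$ be additive and strong monoidal, where $\mathcal E$ has an exact tensor product. By Lemma 4, the squares $M(f\otimes g)\cong Mf\otimes Mg$ satisfy (D1). So the exact extension of $M$ kills all $\delta^\pm(f,g)$ and factors through $\mathcal T$. By the same full faithfulness, the monoidal constraints of $M$ extend uniquely, as do monoidal transformations.

Restriction is therefore an equivalence from exact strong monoidal functors $\mathcal T\to\mathcal E$ to additive strong monoidal functors $\mathcal A\to\mathcal E$. Compatibility with braidings can also be checked on $\mathcal A$. ∎

## 6. Proof of Theorem C

We use two theorems of Botnan and Crawley-Boevey [BC, Theorems 1.1 and 1.2]:

* Every functor from a small category to $\mathrm{vec}_k$ is a direct sum of indecomposables with local endomorphism rings.
* Over a totally ordered set, these indecomposables are interval modules.

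Outer tensor products are distributive by Lemma 4, applied to $\otimes_k$. In a pointwise finite-dimensional direct sum, only finitely many summands contribute to a given cube. This proves the "if" direction.

For the converse, we begin with modules over algebras. Given an algebra $\Lambda$, let $\mathcal B_\Lambda$ be the additive category with objects $b^m$, $m\geq 0$, and $\operatorname{End}(b)=\Lambda$. Left $\Lambda$-modules are the additive functors on $\mathcal B_\Lambda$.

**Lemma 5.** *Let $\Lambda_1,\dots,\Lambda_n$ be finite-dimensional $k$-algebras. Assume that $\operatorname{End}(Y)/\operatorname{rad}\operatorname{End}(Y)=k$ for every finite-dimensional indecomposable $\Lambda_i$-module $Y$. Let $M$ be a finite-dimensional $\bigotimes_i\Lambda_i$-module that is distributive as a functor on $\prod_i\mathcal B_{\Lambda_i}$. Then $M$ is a direct sum of outer tensor products.*

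*Proof.* By induction on dimension, it suffices to split off one nonzero outer tensor product when $M\ne0$.

*Step 1: an object that detects a summand.* The following is a concrete form of Auslander's simple functors. Let $\Lambda$ be one of the $\Lambda_i$, and let $Y$ be a finite-dimensional indecomposable $\Lambda$-module. Choose $0\ne y\in Y$ killed by $\operatorname{rad}\operatorname{End}(Y)$, and $\varphi\in Y^*$ with $\varphi(y)=1$. Then $e\mapsto\varphi(ey)$ is the residue map $\operatorname{End}(Y)\to k$.

Choose a finite presentation of $Y$ with first generator $y$, and a finite presentation of the right module $Y^*$ with first generator $\varphi$. Their relation matrices are morphisms $p:b^r\to b^{r'}$ and $p':b^{s'}\to b^s$ such that, for every module $N$,
$$\ker N(p)=\operatorname{Hom}_\Lambda(Y,N),\qquad\operatorname{coker}N(p')=Y^*\otimes_\Lambda N.$$
Using first coordinates, define a morphism of $\operatorname{Ab}(\mathcal B_\Lambda)$ by
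$$\tau_Y:\ \ker p\to b^r\to b\to b^s\to\operatorname{coker}p'.$$
Its image $S_Y$ is a subquotient of $b$.

The exact extension $\widetilde N$ of $N$ sends $\tau_Y$ to the map $u\mapsto\varphi\otimes u(y)$. Suppose $u:Y\to N$ has a retraction $v$. Then the functional $\psi\otimes x\mapsto\psi(vx)$ takes the value $1$ on $\varphi\otimes u(y)$. Hence
$$\widetilde N(S_Y)\ne0\quad\text{whenever $Y$ is a summand of $N$.}\tag{5}$$

*Step 2: choosing the factors.* Let $G$ be the multi-exact extension of $M$ given by Theorem A. Suppose $Y_1,\dots,Y_{j-1}$ have been chosen so that
$$N=G(S_{Y_1},\dots,S_{Y_{j-1}},b,\dots,b)\ne0.$$
For $j=1$ this says $M\neq 0$. The space $N$ is a $\Lambda_j$-subquotient of $M$. Its exact extension is $G(S_{Y_1},\dots,S_{Y_{j-1}},-,b,\dots,b)$. Choose an indecomposable $\Lambda_j$-summand $Y_j$ of $N$ and apply (5). After $n$ steps we have
$$G(S_{Y_1},\dots,S_{Y_n})\ne0.$$

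*Step 3: splitting.* Put $Y=Y_1\boxtimes\dots\boxtimes Y_n$ and $\Lambda=\bigotimes_i\Lambda_i$. Let $y$ and $\varphi$ now denote the tensor products of the chosen vectors and functionals.

By multi-exactness, $G(\tau_{Y_1},\dots,\tau_{Y_n})$ has image $G(S_{Y_1},\dots,S_{Y_n})$, so it is nonzero. Its source is the joint kernel of the matrices $p_i$, and its target is the joint cokernel of the matrices $p'_i$. The tensor products of the chosen presentations therefore identify it with
$$\operatorname{Hom}_\Lambda(Y,M)\to Y^*\otimes_\Lambda M,\qquad u\mapsto\varphi\otimes u(y).$$

Since $(Y^*\otimes_\Lambda M)^*=\operatorname{Hom}_\Lambda(M,Y)$, there are $u:Y\to M$ and $v:M\to Y$ with $\varphi(vu(y))\ne0$. The algebra $\operatorname{End}(Y)=\bigotimes_i\operatorname{End}(Y_i)$ is local, with residue map $e\mapsto\varphi(ey)$. So $vu$ is invertible, and $Y$ is a summand of $M$. ∎

**Lemma 6.** *Under the hypotheses of Theorem C, an outer tensor product $Y$ of indecomposable $k$-linear functors $Y_i:\mathcal A_i\to\mathrm{vec}_k$ is indecomposable.*

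*Proof.* Let $e$ be an idempotent endomorphism of $Y$, and let $c=(c_i)$ satisfy $Y(c)\ne0$. The image $E_i$ of $\operatorname{End}(Y_i)$ in $\operatorname{End}_k(Y_i(c_i))$ is a finite-dimensional local algebra. Its residue field is $k$, either because $k$ is algebraically closed or because $Y_i$ is an interval module.

Naturality in the $i$-th variable gives
$$e_c\in E_i\otimes\bigotimes_{j\ne i}\operatorname{End}_k(Y_j(c_j)).$$
Intersecting over $i$ shows that $e_c$ lies in the local algebra $\bigotimes_iE_i$. So $e_c$ is $0$ or $1$. Any two tuples $c,c'$ are retracts of $(c_i\oplus c_i')_i$. Hence $e=0$ or $e=1$. ∎

**End of the proof of Theorem C.** Let $F$ be distributive. By [BC], we may assume that $\operatorname{End}(F)$ is local. Choose $a=(a_i)$ with $F(a)\ne0$, and put
$$N_i=F(a_1,\dots,a_{i-1},-,a_{i+1},\dots,a_n),\qquad N=N_1\boxtimes\dots\boxtimes N_n.$$

Let $\mathcal G=\prod_i\mathcal G_i$, where $\mathcal G_i\subseteq\mathcal A_i$ is a full subcategory with finitely many objects, including $a_i$. Let $b_i$ be the direct sum of these objects. Then $F|_{\mathcal G}$ corresponds to the finite-dimensional $\bigotimes_i\operatorname{End}(b_i)$-module $M=F(b_1,\dots,b_n)$.

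Let $\Lambda_i$ be the image of $\operatorname{End}(b_i)$ in $\operatorname{End}_k(M)$. Matrices over $\Lambda_i$ lift to morphisms of $\mathcal A_i$, so $M$ is distributive. The hypothesis of Lemma 5 on residue fields holds in both cases of the theorem. In the totally ordered case, $\operatorname{End}(b_i)$ is Morita equivalent to the path algebra of a linearly oriented quiver of type $A$, whose indecomposables are interval modules. Thus
$$F|_{\mathcal G}\cong\bigoplus_sY_1^s\boxtimes\dots\boxtimes Y_n^s.$$

Let $\Sigma$ index the terms that are nonzero at $a$. Then $\bigoplus_{s\in\Sigma}Y_i^s$ is a summand of $N_i|_{\mathcal G_i}$. So $\bigoplus_{s\in\Sigma}Y_1^s\boxtimes\dots\boxtimes Y_n^s$ is a summand of $N|_{\mathcal G}$. We obtain maps
$$u:F|_{\mathcal G}\to N|_{\mathcal G},\qquad v:N|_{\mathcal G}\to F|_{\mathcal G},\qquad(vu)_a=\mathrm{id}.$$

In a directed inverse system of finite-dimensional vector spaces, the image of the limit in a given term equals the image of every sufficiently late term. This is the standard linear compactness property. Apply it to
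$$\operatorname{Hom}(F,N)=\varprojlim_{\mathcal G}\operatorname{Hom}(F|_{\mathcal G},N|_{\mathcal G})$$
and to the analogous limit for $\operatorname{Hom}(N,F)$, at the term $\mathcal G=\{a\}$. For large $\mathcal G$, the components $u_a$ and $v_a$ then come from globally defined maps. So there are $u:F\to N$ and $v:N\to F$ with $(vu)_a=\mathrm{id}$.

Decompose each $N_i$ into indecomposables. This writes $N$ as a direct sum of outer tensor products of indecomposables. Let $e_1,\dots,e_m$ be the projections onto the finitely many terms that are nonzero at $a$.

The endomorphism $1-\sum_tve_tu$ vanishes at $a$, so it is not invertible. Since $\operatorname{End}(F)$ is local, some $ve_tu$ is invertible. Thus $F$ is a summand of an outer tensor product of indecomposables. By Lemma 6, it is isomorphic to that product. ∎

## 7. Persistence modules and sharpness

**Proof of Corollary D.** Boxes restrict to boxes or to zero, so 1 implies 2. By Lemma 4, 2 implies 3.

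Assume 3. Let $\mathcal A_i$ be the $k$-linear additive hull of $T_i$, and extend $M$ to a $k$-multilinear functor $F$ on $\prod_i\mathcal A_i$. Every morphism of $\mathcal A_i$ is isomorphic to a finite direct sum of morphisms
$$s\to t\quad(s\le t),\qquad s\to0,\qquad0\to t.$$
Indeed, it is a map between projective representations of a finite linearly oriented quiver of type $A$. Such a map is the direct sum of an isomorphism, a map to zero, and a minimal projective presentation of its cokernel. The cokernel is a sum of interval modules, whose minimal presentations have the displayed forms.

So every cube of $F$ is a finite direct sum of cubes as in 3 and of faces of such cubes extended by zero. Extension by zero preserves distributivity: each new subobject $U_i(v)$ is $0$ or $Q_v$, and the new squares satisfy (D1) trivially. Hence $F$ is distributive. By Theorem C and [BC], $M$ is a direct sum of outer tensor products of interval modules. ∎

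**Example 7 (all $n$ variables are needed).** Let $n\ge3$, and let each $\mathcal A_i$ be the $k$-linear additive hull of $\{s<t\}$. In $V=k^{n-1}$, let $L_1,\dots,L_{n-1}$ be the coordinate lines, and let $L_n$ be spanned by $(1,\dots,1)$.

Define $F$ by placing $V$ at $(t,\dots,t)$, placing $L_i$ at the vertex whose only entry $s$ is in position $i$, and placing $0$ elsewhere. All maps are inclusions. For $n=3$, the dual module appears in [LLO].

Any $n-1$ of the lines are independent, so every proper face is a direct sum of box modules. Thus fixing any one argument of $F$ gives a functor with a multi-exact extension. However,
$$L_n\cap(L_1+\dots+L_{n-1})=L_n\ne0=\sum_{i<n}(L_n\cap L_i).$$
So (D2) fails, and $F$ has no multi-exact extension.

The categories $\mathcal A_i$ have kernels, and $F$ is weakly left exact in each variable because all its edges are injective. The example therefore also shows that (D2) cannot be dropped from Theorem B(a).
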